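\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}

\def\R{{\bf R}}
\def\Z{{\bf Z}}
\def\e{\varepsilon}
\def\FF{{\mathcal F}}
\def\BB{{\mathcal B}}
\def\EE{{\mathbb E}}
\def\one{{\bf 1}}
\def\WU{W^{1,p}(U,\mu)}
\def\Gli{\Gamma\hbox{-}\liminf_j}
\def\Gls{\Gamma\hbox{-}\limsup_j}
\DeclareMathOperator{\cp}{cap}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\spt}{spt}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\title[Random fractional obstacles with irregular obstacle functions]
{Homogenization of random fractional obstacle problems with irregular obstacle functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the obstacle functions $\psi$ for which the homogenization theorem of Caffarelli--Mellet and Focardi holds. On a bounded domain, it holds for every position of the underlying lattice if and only if $\psi$ has a Sobolev majorant and is finely continuous almost everywhere. For the fractional Laplacian of order $s$, a single position of the lattice forces this continuity exactly when $s\le 1/2$.

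For obstacle sets of regular shape in random position no continuity is needed. Homogenization then takes place for every Borel function with a Sobolev majorant, but $\psi$ has to be replaced in the limit by its capacitary upper limit.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

A constraint imposed on many tiny sets may turn, in the limit, into a finite penalization governed by their capacities. The study of this effect goes back to Marchenko and Khruslov \cite{MK} and Cioranescu and Murat \cite{CM}. The abstract theory of varying obstacles (see \cite{DML}, \cite{AP}) represents limits along subsequences as integral functionals, whose integrands have to be identified in each concrete situation.

Caffarelli and Mellet \cite{CaM} considered the obstacle problem for $(-\triangle)^s$ with a $C^{1,1}$ obstacle function $\psi$ acting on a random set $T_\e(\omega)\subset\R^{N-1}$. This set has one small piece in each cell of a lattice of mesh $\e$, and the capacities of the pieces form a stationary ergodic process. By the extension theorem of \cite{CS}, their problem corresponds to the case $p=2$, $a=1-2s$ of the constrained energy
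\begin{equation}\label{model}
\int_U|x_N|^a|\nabla u|^p\,dx,\qquad u\ge\psi\ \text{ on }T_\e(\omega)\cap\Sigma .
\end{equation}
Here $U\subseteq\R^N_+$, and $\Sigma$ is the flat part of $\partial U$ on $\{x_N=0\}$. Focardi \cite[Theorem 2.4]{F} proved that, if $\psi$ is continuous and bounded from above, these energies $\Gamma$-converge almost surely to
\begin{equation}\label{modellimit}
\int_U|x_N|^a|\nabla u|^p\,dx+\frac\kappa2\int_\Sigma(\psi-u)_+^p\,dy,
\end{equation}
where $\kappa$ is the mean capacity per unit area.

Later work has greatly enlarged the admissible geometries and energies. It covers aperiodic sets and nonlocal energies \cite{F2}, \cite{F3}, and clustering obstacles generated by point processes \cite{GHV}, \cite{SZZ}, \cite{Sa}, \cite{DFZ}. These papers deal with the condition $u=0$. Bounded Sobolev obstacle functions are allowed in some periodic problems, for instance in \cite{LSY}. We know of no result which characterizes the admissible functions $\psi$, or which identifies the limit when \eqref{modellimit} fails. The difficulty is that \eqref{model} samples $\psi$ on a set of vanishing measure and is sensitive to Lebesgue null sets, whereas \eqref{modellimit} sees $\psi$ only almost everywhere.

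We address both questions. The first answer is an analogue of Lebesgue's criterion for Riemann integrability. For bounded $U$, the theorem of \cite{F} holds for all obstacle sets and all positions of the lattice if and only if $\psi$ has a Sobolev majorant and is \emph{finely} continuous almost everywhere (Theorems~\ref{main} and \ref{criterion}). If the origin of the lattice is kept fixed, fine continuity remains necessary precisely when $p\le2+a$. This range includes Signorini's problem.

The second answer is that a random displacement of obstacle sets of regular shape restores homogenization for every Borel function with a Sobolev majorant. The limit is \eqref{modellimit} with $\psi$ replaced by its capacitary upper limit $\psi^\sharp$ (Theorem~\ref{generic}). This function can be much larger than $\psi$: there are open sets of arbitrarily small measure whose indicator function has $\psi^\sharp=1$ almost everywhere.

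The proofs reduce the $\Gamma$-limit to sums of Riemann type, in which capacity takes the place of volume. The reduction uses a truncation at a small level, a familiar device in this subject, instead of the joining lemma of \cite{AB} employed in \cite{F}. Several other ideas are borrowed. The description of an obstacle through its Sobolev majorants belongs to the theory in \cite{DML}, \cite{AP}. Proposition~\ref{envelope} is a weighted form of the instability of capacity, due to Vitushkin, Hedberg and Fernstr\"om (see \cite{Fe}). Our regularity condition on shapes is that of Kac (see \cite{St}). Independent displacements are modelled on random Riemann sums \cite{KS}, and one counterexample adapts the divergence phenomenon for Riemann sums found by Rudin \cite{Ru} (see also \cite{Ak}).

Section~\ref{statements} contains the assumptions and the results. The potential theory is developed in Section~\ref{sobolev}, and the capacitary sums are studied in Section~\ref{sums}. The main results are proved in Section~\ref{proofs} and extended to stationary point processes in Section~\ref{general}. An arithmetic lemma is left to the Appendix.

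\section{Statement of the Main Results}\label{statements}

\subsection{Basic Notations}
We fix $N\ge2$, $a>-1$ and $p\in((1+a)\vee1,N+a)$, and put
\[
n:=N-1,\qquad d:=N+a-p\in(0,n),\qquad\beta:=n/d>1,\qquad d\mu:=|x_N|^a\,dx .
\]
We identify $\R^n$ with $\{x_N=0\}$. The symbol $|E|$ and the abbreviation a.e.\ refer to Lebesgue measure on $\R^n$, where distances are taken in the maximum norm. The open cube of $\R^n$ with centre $y$ and side $r$ is $Q_r(y)$. We set $Q_r:=Q_r(0)$ and $P_r(y):=Q_r(y)\times(-r/2,r/2)$. The letter $c$ denotes positive constants which may vary from line to line.

Let $W:=W^{1,p}(\R^N,\mu)$, $e(v,A):=\int_A|\nabla v|^p\,d\mu$ and $e(v):=e(v,\R^N)$. The capacity of $E\subseteq\R^N$ is
\[
\cp(E):=\inf\{e(v):\ v\in W,\ v\ge1\ \mu\text{-a.e. in a neighbourhood of }E\}.
\]
Sets of zero capacity are called polar, and q.e.\ means outside a polar set. Sobolev functions are identified with their quasi-continuous representatives.

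Throughout, $U\subseteq\R^N_+$ is open and $\Sigma\subseteq\R^n$ is a non-empty open set with $|\partial\Sigma|=0$. We assume that every point of $\Sigma$ is the centre of a half-ball contained in $U$. By even reflection, each $u\in\WU$ has values q.e.\ on $\Sigma$. The setting of \cite{F} is that of a Lipschitz domain $U$, with $\Sigma$ the flat part of its boundary. As is implicit in the proofs there, this part is regarded as relatively open with negligible boundary.

\subsection{$\Gamma$-convergence}
All $\Gamma$-limits are taken in $L^p(U,\mu)$. Thus $\Gli F_j(u)$ and $\Gls F_j(u)$ are the infima of $\liminf_jF_j(u_j)$ and of $\limsup_jF_j(u_j)$, respectively, over all sequences $u_j\to u$. Both are lower semicontinuous in $u$, and $\Gamma$-convergence means that they coincide (see \cite{DM}).

\subsection{Assumptions and Statement of the Main Results}
Let $\e_j\to0^+$ and $\lambda_j:=\e_j^\beta$, so that $\lambda_j^d=\e_j^n$. Fix an origin $z\in\R^n$ and put $y_j^i:=z+\e_ji$ for $i\in\Z^n$. For $\omega$ in a probability space $\Omega$, let $T_j(\omega)=\bigcup_iT_j^i(\omega)\subseteq\R^n$. The obstacle function is any $\psi:\Sigma\to[-\infty,+\infty]$, not necessarily measurable. We use the following assumptions.
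\begin{itemize}
\item[\bf(Hp 1)] $\cp(T_j^i(\omega))=\delta_j\gamma(i,\omega)$, where $\delta_j>0$.
\item[\bf(Hp 2)] The process $\gamma:\Z^n\times\Omega\to[0,+\infty)$ is bounded, stationary and ergodic.
\item[\bf(Hp 3)] There is $\theta<1$ such that $T_j^i(\omega)\subseteq Q_{\theta\e_j}(y_j^i)$ for all $i$, $\omega$ and all large $j$.
\item[\bf(Hp 4)] $\delta_j\e_j^{-n}\to\Lambda\in[0,+\infty)$. We set $\kappa:=\Lambda\EE[\gamma]$.
\item[\bf(Hp 5)] There is $f\in\WU$ with $f\ge\psi$ q.e.\ on $\Sigma$.
\end{itemize}

\begin{remark}
In \cite{F} the origin is $z=0$, and (Hp 3) is replaced by the stronger condition
\begin{equation}\label{strong}
T_j^i(\omega)\subseteq Q_{M\lambda_j}(y_j^i)\quad\text{for some constant }M.
\end{equation}
The value $\Lambda=+\infty$ is also allowed there. Together with \eqref{strong} it forces $\gamma=0$, and one may then take $\delta_j=\e_j^n$.
\end{remark}

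Define $\FF_j(u):=e(u,U)$ if $u\in\WU$ and $u\ge\psi$ q.e.\ on $T_j(\omega)\cap\Sigma$, and $\FF_j(u):=+\infty$ otherwise. For measurable $\phi:\Sigma\to[-\infty,+\infty]$ define, with $0\cdot\infty=0$,
\[
\FF^\phi(u):=\int_U|\nabla u|^p\,d\mu+\frac\kappa2\int_\Sigma(\phi-u)_+^p\,dy
\]
if $u\in\WU$, and $\FF^\phi(u):=+\infty$ otherwise.

The upper capacity density of a set $E\subseteq\R^n$ and the \emph{capacitary upper and lower limits} of $\psi$ are
\begin{gather*}
\Theta(E,y):=\limsup_{r\to0}r^{-d}\cp(E\cap Q_r(y)),\\
\psi^\sharp(y):=\inf\{t\in\R:\ \Theta(\{\psi>t\},y)=0\},\qquad\psi^\flat:=-(-\psi)^\sharp .
\end{gather*}
We shall see that $\psi^\flat$ and $\psi^\sharp$ are Borel functions, with $\psi^\flat\le\psi\le\psi^\sharp$ a.e. As usual, $E$ is \emph{thin} at $y$ if
\[
\int_0^1\big(r^{-d}\cp(E\cap Q_r(y))\big)^{1/(p-1)}\,\frac{dr}r<+\infty,
\]
and $\psi$ is \emph{finely continuous} at $y$ if $\{\psi\notin V\}$ is thin at $y$ for every neighbourhood $V$ of $\psi(y)$.

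\begin{theorem}\label{main}
Assume (Hp 1)--(Hp 4). There is a set $\Omega'$ of full probability, depending only on $\gamma$, such that for all $\omega\in\Omega'$ and all $\psi$ satisfying (Hp 5)
\begin{equation}\label{bounds}
\FF^{\psi^\flat}\le\Gli\FF_j\le\Gls\FF_j\le\FF^{\psi^\sharp}.
\end{equation}
If $\psi$ is finely continuous a.e.\ in $\Sigma$, then $\psi^\flat=\psi=\psi^\sharp$ a.e., and $(\FF_j)$ $\Gamma$-converges to $\FF^\psi$.
\end{theorem}

The last condition holds, for example, for functions which are continuous a.e.\ and for boundary values of Sobolev functions. We prove its necessity without prescribing the form of the limit. A \emph{test family} with origin $z$ and constant $\kappa>0$ consists of a sequence $\e_j\to0^+$ and deterministic sets $T_j^i$ satisfying \eqref{strong} and $\cp(T_j^i)=\kappa\e_j^n$. We call $\psi$ \emph{homogenizable at $z$} if, for every test family with origin $z$, the sequence $(\FF_j)$ has a $\Gamma$-limit which is not identically $+\infty$ and depends on the family only through $\kappa$.

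\begin{theorem}\label{criterion}
\begin{itemize}
\item[(i)] A function $\psi$ satisfying (Hp 5) is homogenizable at every $z\in\R^n$ if and only if it is finely continuous a.e.\ in $\Sigma$.
\item[(ii)] If $U$ is bounded, a function which is homogenizable at every $z$ satisfies (Hp 5).
\item[(iii)] If $p\le2+a$, a function which satisfies (Hp 5) and is homogenizable at one point $z$ is finely continuous a.e.
\item[(iv)] If $p>2+a$, assertion (iii) fails for every $z$, even among indicator functions of Borel sets.
\end{itemize}
\end{theorem}

We now drop all continuity assumptions. A bounded Borel set $T\subset\R^n$ is called \emph{regular} if
\[
\cp(T)=\inf\{e(v):\ v\in W,\ v\ge1\text{ a.e. on }T\}.
\]
Bounded open sets are regular, as one sees by mollifying $v$ in the horizontal variables. Hence so is every bounded Borel set with the same capacity as its interior.

\begin{theorem}\label{generic}
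Assume (Hp 1)--(Hp 5) and fix $\omega\in\Omega'$. Suppose that $\psi$ is Borel and that the sets $T_j^i$ are regular.
\begin{itemize}
\item[(i)] Replace $T_j$ by $T_j+\xi$, with $\xi\in\R^n$. Then every subsequence has a further subsequence along which $(\FF_j)$ $\Gamma$-converges to $\FF^{\psi^\sharp}$ for a.e.\ $\xi$.
\item[(ii)] Replace $T_j^i$ by $T_j^i+\e_j\xi^i$, where the $\xi^i$ are independent and identically distributed in $Q_{\theta'}$, $\theta+\theta'<1$, with a bounded density. If $\e_j^n\log j\to0$, then almost surely the whole sequence $(\FF_j)$ $\Gamma$-converges to $\FF^{\psi^\sharp}$.
\end{itemize}
\end{theorem}

Assertion (i) expresses convergence in probability for a lattice with a random origin. It is sharp in two respects: for a fixed compact shape regularity is necessary, and the convergence need not be almost sure.

\begin{proposition}\label{sharp}
Let $U$ be bounded, and translate $T_j$ by $\xi$ as in Theorem~\ref{generic}(i).
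\begin{itemize}
\item[(i)] Let $T_j^i=y_j^i+\lambda_jS$, where $S$ is compact and not regular. Then the conclusion of Theorem~\ref{generic}(i) fails for the indicator function $\psi$ of some open set.
\item[(ii)] Let $T_j^i=Q_{\lambda_j}(\e_ji)$. There are a sequence $(\e_j)$ and a closed set, with indicator function $\psi$, such that for a.e.\ $\xi$ the sequence $(\FF_j)$ has no $\Gamma$-limit.
\end{itemize}
\end{proposition}

\section{Weighted Sobolev Spaces and Capacitary Limits}\label{sobolev}

\subsection{Generalities}
The weight $|x_N|^a$ belongs to Muckenhoupt's class $\mathcal A_p$, so the theory of \cite{HKM} applies. The trace operator from $W$ to $L^p(\R^n)$ is bounded and locally compact (see \cite[Theorem 3.3]{F} and the references there).

Let $P=P_r(y)$ and $Q=Q_r(y)$, and write $v_P$ for the $\mu$-mean of $v$ on $P$. Since $\mu(P)=cr^{d+p}$, the Sobolev--Poincar\'e and trace inequalities give, for some $q>1$,
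\begin{gather}
\int_P|v-v_P|^{qp}\,d\mu\le c\,r^{d+p}\big(r^{-d}e(v,P)\big)^q,\label{SP}\\
r^{-p}\int_P|v-v_P|^p\,d\mu+r^{d-n}\int_Q|v-v_P|^p\,dy\le c\,e(v,P).\label{TP}
\end{gather}
The one-dimensional Hardy inequality along rays from $y\in\R^n$ yields
\begin{equation}\label{hardy}
\int_{\R^N}|x-y|^{-p}|v|^p\,d\mu\le(p/d)^p\,e(v)\qquad(v\in W).
\end{equation}
Combining it with \eqref{TP}, we get
\begin{equation}\label{mean}
r^d|v_P|^p+r^{d-n}\int_Q|v|^p\,dy\le c\,e(v)\qquad(v\in W).
\end{equation}

The following lemma is used in both $\Gamma$-convergence inequalities.

\begin{lemma}\label{cut}
Let $\theta\in(0,1)$, $\eta,L>0$ and $P=P_r(y)$. Let $v\in W^{1,p}(P,\mu)$ be even in $x_N$, with $v_P\le\eta/2$. There is an even $w\in W$ supported in $P$ such that $0\le w\le L$, $w=(v-\eta)_+\wedge L$ on $P_{\theta r}(y)$, and
\[
e(w)^{1/p}\le e(v,P\cap\{v>\eta\})^{1/p}+c\big(r^{-d}e(v,P)\big)^{(q-1)/p}e(v,P)^{1/p}.
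\]
The constant does not depend on $v$, $r$ or $y$.
\end{lemma}

\begin{proof}
Take $w=\varphi\,((v-\eta)_+\wedge L)$, where $\varphi$ is an even cut-off function between $P_{\theta r}(y)$ and $P$ with $|\nabla\varphi|\le c/r$. The term of $\nabla w$ containing $\nabla\varphi$ has energy at most $cL^pr^{-p}\mu(P\cap\{v>\eta\})$. By \eqref{SP} and Chebyshev's inequality, this is at most $cr^d(r^{-d}e(v,P))^q$.
\end{proof}

\subsection{Variational capacities}
We recall some standard facts (see \cite[Chapters 2 and 4]{HKM}). Capacity is monotone, countably subadditive, and continuous along increasing sequences of arbitrary sets. The capacity of a Borel set is the supremum of the capacities of its compact subsets. One has
\[
\cp(E)=\inf\{e(v):\ v\in W,\ v\ge1\text{ q.e. on }E\},
\]
and for compact $E$ non-negative functions in $C_c^\infty$ suffice. Convergence in $W$ implies q.e.\ convergence of a subsequence. Consequently the values of $v\in W$ on $\R^n$ agree a.e.\ with its trace, and q.e.\ with those of the even reflection of either half of $v$.

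Capacity is invariant under horizontal translations and homogeneous of degree $d$. By \eqref{mean}, polar subsets of $\R^n$ are Lebesgue null, and $\cp(Q_r)=c_0r^d$ with $c_0>0$.

\begin{lemma}\label{subset}
If $E\subset\R^n$ is bounded and $0<t\le\cp(E)$, then $E$ has a subset of capacity exactly $t$.
\end{lemma}

\begin{proof}
Let $E_0=\emptyset$. To obtain $E_k$ from $E_{k-1}$, add one at a time the intersections of $E$ with the closed dyadic cubes of side $2^{-k}$, and stop before the capacity exceeds $t$. By subadditivity, $t-c2^{-kd}\le\cp(E_k)\le t$. The union of the $E_k$ has capacity $t$.
\end{proof}

\begin{lemma}\label{dual}
Let $T\subset\R^n$ be a bounded Borel set and $0<t<\cp(T)$. There is a probability measure $\nu$ on $T$, vanishing on polar sets, such that
\begin{equation}\label{eq:dual}
t\Big(\int|v|\,d\nu\Big)^p\le e(v)\qquad(v\in W).
\end{equation}
If $T$ is regular, $\nu$ can be chosen absolutely continuous.
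\end{lemma}

\begin{proof}
Let $\mathcal C:=\{\varphi\in C_c^\infty(\R^N):e(\varphi)\le t\}$, and take a compact set $K\subseteq T$ with $\cp(K)>t$. In $C(K)$, the image of $\mathcal C$ is disjoint from the open convex set $\{h:\min h>1\}$. A separating functional is a positive measure $\nu$, which we normalize to mass one. Then $\int\varphi\,d\nu\le1$ on $\mathcal C$. This proves \eqref{eq:dual} for smooth $v\ge0$, and shows that $\nu$ vanishes on polar sets. The general case follows by approximating $|v|$ and using Fatou's lemma.

If $T$ is regular, we argue in $L^p(T)$. By \eqref{mean}, the closure of the image of $\mathcal C$ is weakly compact. Suppose that it contains a function $h\ge1$. Weak compactness and \eqref{hardy} then give a function $v$ with trace $h$ on $T$, $e(v)\le t$ and $v/|x|\in L^p(\mu)$. Cutting $v$ off near infinity changes its energy arbitrarily little, and this contradicts regularity. Hence the closure can be strictly separated from $\{h:h\ge1\}$. The separating functional is a non-negative density, and we conclude as before.
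\end{proof}

\subsection{Capacitary limits}
For any set $E$, the function $y\mapsto\cp(E\cap Q_r(y))$ is lower semicontinuous. The condition $\Theta(E,y)=0$ can be tested on dyadic $r$. Therefore $\psi^\sharp$ and $\psi^\flat$ are always Borel functions.

\begin{lemma}\label{cont}
If $v\in W$, then for a.e.\ $y\in\R^n$ and all $\eta>0$
\[
\cp\big(\{|v-v(y)|>\eta\}\cap Q_r(y)\big)=o(r^n)\qquad\text{as }r\to0.
\]
In particular $v^\flat=v=v^\sharp$ a.e. The same holds on $\Sigma$ for $v\in\WU$.
\end{lemma}

\begin{proof}
The integrable functions $G_k(y):=\int_{-1/k}^{1/k}|\nabla v(y,t)|^p|t|^a\,dt$ tend to zero a.e. Let $y$ be a Lebesgue point of the trace of $v$ and of all the $G_k$, with $G_k(y)\to0$. Then $e(v,P_r(y))=o(r^n)$, and $v_{P_r(y)}\to v(y)$ by \eqref{TP}.

Let $\varphi$ be a cut-off function between $P_r(y)$ and $P_{2r}(y)$ with $|\nabla\varphi|\le c/r$. For small $r$, the function $2\eta^{-1}\varphi\,|v-v_{P_{2r}(y)}|$ is admissible for the capacity in question. By \eqref{TP} its energy is $o(r^n)$. The argument is local, which gives the last assertion.
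\end{proof}

Let $\BB$ be the class of all bounded functions $g:\R^n\to[0,+\infty)$ with compact support. Let $W_c$ consist of the bounded, non-negative, compactly supported elements of $W$.

\begin{lemma}\label{darboux}
For $g\in\BB$ there are $f_k',f_k\in W_c$ such that $f_k'\le g\le f_k$ q.e.\ on $\R^n$, and $f_k'\uparrow g^\flat$, $f_k\downarrow g^\sharp$ a.e. Moreover, for every $t\ge0$ and every open cube $Q$ of side $r$,
\begin{equation}\label{density}
r^{d-n}\,|\{g^\sharp>t\}\cap Q|\le c\,\cp(\{g>t\}\cap Q).
\end{equation}
\end{lemma}

\begin{proof}
The class $\mathcal M:=\{w\in W_c:w\ge g\text{ q.e. on }\R^n\}$ is non-empty and stable under minima. Choose a decreasing sequence $(f_k)$ in $\mathcal M$ which is minimizing for $\int_{\R^n}w\,dy$, and let $h:=\inf_kf_k$. Comparison with $w\wedge f_k$ shows that $w\ge h$ a.e.\ for every $w\in\mathcal M$. By Lemma~\ref{cont}, $g^\sharp\le f_k^\sharp=f_k$ a.e., and so $g^\sharp\le h$ a.e.

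Let $v\in W$ satisfy $v\ge1$ q.e.\ on $\{g>t\}\cap Q$, and put $L:=\sup g$. If $\varphi\in C_c^\infty(Q\times\R)$ and $0\le\varphi\le1$, then
\[
\varphi\,\big(t+L((2v-1)_+\wedge1)\big)+(1-\varphi)f_1\in\mathcal M.
\]
This function equals $t$ where $\varphi=1$ and $v\le1/2$. Letting $\{\varphi=1\}$ exhaust $Q$, we find that $v>1/2$ a.e.\ on $\{h>t\}\cap Q$. Hence \eqref{mean} gives \eqref{density} with $h$ in place of $g^\sharp$. It follows that $g^\sharp\ge t$ at every density point of $\{h>t\}$. Taking all rational $t\ge0$, we obtain $g^\sharp=h$ a.e.

For the minorants, choose a smooth $\zeta\in\mathcal M$ with $\zeta\ge g$ everywhere on $\R^n$. Let $w_k$ be the majorants just constructed for $\zeta-g$. Since $(\zeta-g)^\sharp=\zeta-g^\flat$, we may take $f_k':=(\zeta-w_k)_+$.
\end{proof}

From now on $(\zeta_m)$ is a fixed increasing sequence of non-negative functions in $C_c^\infty(\Sigma)$ which tends to $+\infty$ locally uniformly in $\Sigma$.

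\begin{proposition}\label{envelope}
Let $\psi:\Sigma\to[-\infty,+\infty]$.
\begin{itemize}
\item[(i)] One has $\psi^\flat\le\psi\le\psi^\sharp$ a.e. Inequality \eqref{density} holds for $\psi$, for all $t\in\R$ and all cubes $Q\subset\subset\Sigma$.
\item[(ii)] For a.e.\ $y$ and all $t>\psi^\sharp(y)$, one has $\cp(\{\psi>t\}\cap Q_r(y))=o(r^n)$.
\item[(iii)] The function $\psi$ is finely continuous a.e.\ if and only if $\psi^\flat=\psi^\sharp$ a.e.
\end{itemize}
\end{proposition}

\begin{proof}
For functions in $\BB$, the inequalities $g^\flat\le g\le g^\sharp$ a.e.\ follow from Lemma~\ref{darboux}, and (ii) follows by applying Lemma~\ref{cont} to the majorants $f_k$. Use these facts, and \eqref{density} at level zero, for $g=(\psi-t)_+\wedge\zeta_m$. Its capacitary limits are $(\psi^\flat-t)_+\wedge\zeta_m$ and $(\psi^\sharp-t)_+\wedge\zeta_m$. This proves (i) and (ii), since rational $t$ suffice for the a.e.\ statements.

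A set which is thin at $y$ has zero capacity density there. So $\psi^\flat=\psi^\sharp$ at points of fine continuity. Conversely, since $n>d$, a set whose capacity in $Q_r(y)$ is $o(r^n)$ is thin at $y$. Thus (i) and (ii), applied to $\psi$ and $-\psi$, give the other implication in (iii).
\end{proof}

The next lemma explains why a set in generic position feels $\psi^\sharp$ rather than $\psi$.

\begin{lemma}\label{translate}
Let $T\subset\R^n$ be a bounded Borel set.
\begin{itemize}
\item[(i)] Let $E\subseteq\R^n$ be Borel. For a.e.\ $\xi$, one has $\Theta(E\cap(T+\xi),y)>0$ at a.e.\ point $y\in T+\xi$ with $\Theta(E,y)>0$.
\item[(ii)] Let $g\in\BB$ be Borel. For a.e.\ $\xi$, every $v\in W$ with $v\ge g$ q.e.\ on $T+\xi$ satisfies $v\ge g^\sharp$ a.e.\ on $T+\xi$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) We may assume that $E$ is bounded. Put $A:=\{\Theta(E,\cdot)>0\}$. For a.e.\ $y$, let $Q^k(y)$ be the open dyadic cube of side $2^{-k}$ containing $y$. By \eqref{density} for $g=\one_E$ and the Lebesgue density theorem, for a.e.\ $y\in A$
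\begin{equation}\label{fat}
\cp(E\cap Q^k(y))\ge c\,2^{-kd}\quad\text{for all large }k.
\end{equation}
For each dyadic cube $Q$, let $\nu_Q$ be the measure given by Lemma~\ref{dual} for $E\cap Q$ and $t=\frac12\cp(E\cap Q)$. Set $\nu_Q=0$ if $E\cap Q$ is polar. Define the Borel functions
\[
b_k(y,\xi):=\one_{T+\xi}(y)\;\nu_{Q^k(y)}\big(\R^n\setminus(T+\xi)\big).
\]
By Fubini's theorem and the continuity of translations in $L^1$,
\[
\int b_k(y,\xi)\,d\xi\le\sup_{|h|\le2^{-k}}|T\setminus(T+h)|\longrightarrow0.
\]
Fatou's lemma gives $\liminf_kb_k(y,\xi)=0$ for a.e.\ $(y,\xi)$.

Hence, for a.e.\ $\xi$ and a.e.\ $y\in A\cap(T+\xi)$, infinitely many of the cubes $Q=Q^k(y)$ satisfy $\nu_Q(T+\xi)\ge1/2$. For such cubes, \eqref{eq:dual} yields
\[
\cp(E\cap(T+\xi)\cap Q)\ge2^{-p-1}\cp(E\cap Q).
\]
Together with \eqref{fat}, this proves (i).

(ii) Apply (i) to the sets $\{g>t\}$ with $t$ rational. For a.e.\ $y\in T+\xi$ and all rational $t<g^\sharp(y)$, we get $\Theta(\{v>t\},y)>0$. Thus $v^\sharp\ge g^\sharp$ a.e.\ on $T+\xi$, and $v^\sharp=v$ a.e.
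\end{proof}

\section{An Ergodic Theorem for Capacitary Sums}\label{sums}

By the multiparameter ergodic theorem (see \cite[Chapter 6]{Kr} and \cite[Theorem 4.1]{F}), there is a set $\Omega'$ of full probability on which
\[
\lim_{\e\to0}\e^n\sum_i\gamma(i,\omega)\varphi(\e i)=\EE[\gamma]\int\varphi\,dy\qquad\text{for all }\varphi\in C_c(\R^n).
\]
Fix $\omega\in\Omega'$. For every origin $z$, assumptions (Hp 1), (Hp 2) and (Hp 4) give
\begin{equation}\label{determ}
\cp(T_j^i)\le c\,\e_j^n,\qquad\sum_i\cp(T_j^i)\varphi(y_j^i)\to\kappa\int\varphi\,dy\quad(\varphi\in C_c(\R^n)).
\end{equation}
These assumptions will be used only through \eqref{determ}. The index $j$ is always taken large.

For a non-negative function $g$ on $\R^n$, define
\[
C(T,g):=\inf\{e(v):\ v\in W,\ v\ge g\text{ q.e. on }T\},\qquad S_j(g):=\sum_iC(T_j^i,g).
\]
The functionals $C(T,\cdot)^{1/p}$ and $S_j^{1/p}$ are monotone, positively homogeneous and subadditive. Moreover,
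\begin{equation}\label{osc}
\cp(T)\inf_Tg^p\le C(T,g)\le\cp(T)\sup_Tg^p .
\end{equation}

\begin{theorem}\label{riemann}
For $v\in W$ one has $S_j(|v|)\le c\|v\|_W^p$. For $g\in\BB$,
\[
\kappa\int(g^\flat)^p\,dy\le\liminf_jS_j(g)\le\limsup_jS_j(g)\le\kappa\int(g^\sharp)^p\,dy .
\]
\end{theorem}

\begin{proof}
Write $P^i:=P_{\e_j}(y_j^i)$ and $Q^i:=Q_{\e_j}(y_j^i)$. We use $|v|\le|v_{P^i}|+|v-v_{P^i}|$ and multiply the second term by a cut-off function. By (Hp 3), \eqref{determ} and \eqref{TP},
\[
C(T_j^i,|v|)\le c\,\e_j^n|v_{P^i}|^p+c\,e(v,P^i)\le c\int_{Q^i}|v|^p\,dy+c\,e(v,P^i).
\]
Summing over $i$ proves the first assertion.

If $g\in\BB$ is continuous, then $S_j(g)\to\kappa\int g^p\,dy$ by \eqref{osc} and \eqref{determ}. The first assertion and smooth approximation extend this convergence to $g\in W_c$. For general $g\in\BB$ we have $S_j(f_k')\le S_j(g)\le S_j(f_k)$, with $f_k'$ and $f_k$ as in Lemma~\ref{darboux}. Let $j\to\infty$ and then $k\to\infty$.
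\end{proof}

\begin{theorem}\label{randomsum}
Let the sets $T_j^i$ be regular, let $g\in\BB$ be Borel, and form $S_j$ with the displaced sets of Theorem~\ref{generic}. Then
\[
S_j(g)\to\kappa\int(g^\sharp)^p\,dy .
\]
In case (i) this holds for a.e.\ $\xi$ along a subsequence of any given subsequence. In case (ii) it holds almost surely.
\end{theorem}

\begin{proof}
The upper bound is in Theorem~\ref{riemann}. Denote the displacement of $T_j^i$ by $\xi_j^i$. In case (i) we may regard $\xi$ as uniformly distributed in a large cube, and afterwards exhaust $\R^n$ by a diagonal argument.

Discard the polar sets $T_j^i$. For the others, let $\nu_j^i$ be the absolutely continuous measure of Lemma~\ref{dual} with $t=(1-1/j)\cp(T_j^i)$. For Borel $h\in\BB$ put
\[
X_j(h):=\sum_i\cp(T_j^i)\Big(\int h(y+\xi_j^i)\,d\nu_j^i(y)\Big)^p .
\]
Each $\xi_j^i$ has an absolutely continuous law. So Lemma~\ref{translate}(ii) and \eqref{eq:dual} show that, almost surely,
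\begin{equation}\label{SX}
S_j(g)\ge(1-1/j)\,X_j(g^\sharp)\quad\text{for all }j.
\end{equation}

For continuous $\varphi\in\BB$, the variables $X_j(\varphi)$ converge boundedly to $\kappa\int\varphi^p\,dy$. Suppose that $h,\varphi\le L$ are supported in a fixed cube. Then only $O(\e_j^{-n})$ indices can contribute, and
\begin{equation}\label{L1}
\EE|X_j(h)-X_j(\varphi)|\le c\,\e_j^n\sum_i\int\EE\big[|h-\varphi|(y+\xi_j^i)\big]\,d\nu_j^i(y)\le c\|h-\varphi\|_{L^1}.
\end{equation}
Indeed, the inner expectation is at most $c\|h-\varphi\|_{L^1}$ in case (i), and at most $c\,\e_j^{-n}\|h-\varphi\|_{L^1(Q^i)}$ in case (ii). Approximating $g^\sharp$ in $L^1$ by continuous functions, we conclude that $X_j(g^\sharp)\to\kappa\int(g^\sharp)^p\,dy$ in mean. With \eqref{SX}, this settles case (i).

In case (ii), $X_j:=X_j(g^\sharp)$ is a sum of $O(\e_j^{-n})$ independent variables bounded by $c\,\e_j^n$. By Hoeffding's inequality, the event $|X_j-\EE X_j|>\eta$ has probability at most $2\exp(-c\eta^2\e_j^{-n})$. This is summable because $\e_j^n\log j\to0$. The Borel--Cantelli lemma completes the proof.
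\end{proof}

\section{Proof of the Main Results}\label{proofs}

We keep the notation $P^i$, $Q^i$. For $u\in\WU$ set
\[
g_m=g_m^u:=(\psi-u)_+\wedge\zeta_m\in\BB,
\]
extended by zero outside $\Sigma$ and on the polar set where $u$ is undefined. By Lemma~\ref{cont},
\begin{equation}\label{gm}
g_m^\flat=(\psi^\flat-u)_+\wedge\zeta_m,\qquad g_m^\sharp=(\psi^\sharp-u)_+\wedge\zeta_m\qquad\text{a.e. in }\Sigma.
\end{equation}
By weak compactness, $\Gli\FF_j=+\infty$ outside $\WU$. On $\WU$, the next two propositions reduce the problem to the sums $S_j(g_m)$.

\begin{proposition}\label{lb}
For every $\psi$ and every $u\in\WU$,
\[
\Gli\FF_j(u)\ge e(u,U)+\frac12\sup_m\liminf_jS_j(g_m).
\]
\end{proposition}

\begin{proof}
Let $u_j\to u$ in $L^p(U,\mu)$. Passing to a subsequence, we may assume that $\FF_j(u_j)$ has a finite limit. Then $v_j:=u_j-u$ tends to zero weakly in $\WU$.

Fix $\eta>0$ and let $G_j:=U\cap\{v_j>\eta\}$. Since $\mu(G_j)\to0$, we have $e(u,G_j)\to0$, and $\one_{U\setminus G_j}\nabla u_j$ converges weakly to $\nabla u$. Therefore
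\begin{equation}\label{split}
\lim_j\FF_j(u_j)\ge e(u,U)+\liminf_je(v_j,G_j).
\end{equation}

Fix $m$, and let $I_j$ be the set of indices for which $Q^i$ meets $\spt\zeta_m$. For $i\in I_j$ and large $j$, we have $Q^i\subset\Sigma$ and the upper half of $P^i$ lies in $U$. Extend $v_j$ evenly to these cubes. The traces of $v_j$ tend to zero in $L^p_{\rm loc}(\Sigma)$, so \eqref{TP} gives
\[
\sum_{i\in I_j}e(v_j,P^i)\le c,\qquad
\e_j^n\sum_{i\in I_j}|(v_j)_{P^i}|^p\le c\sum_{i\in I_j}\int_{Q^i}|v_j|^p\,dy+c\,\e_j^{n-d}\to0 .
\]
Hence all but $o(\e_j^{-n})$ indices in $I_j$ satisfy
\[
(v_j)_{P^i}\le\eta/2\quad\text{and}\quad e(v_j,P^i)\le\e_j^{(n+d)/2}.
\]
By \eqref{determ} and \eqref{osc}, the exceptional indices contribute $o(1)$ to $S_j((g_m-\eta)_+)$.

For the remaining indices apply Lemma~\ref{cut} to $v_j$, with $L=\max\zeta_m$. Since $v_j\ge\psi-u$ q.e.\ on $T_j^i$, the resulting function is at least $(g_m-\eta)_+$ q.e.\ there. Also $\e_j^{-d}e(v_j,P^i)\le\e_j^{(n-d)/2}\to0$. Minkowski's inequality now yields
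\[
S_j((g_m-\eta)_+)^{1/p}\le\big(2e(v_j,G_j)\big)^{1/p}+o(1).
\]
Finally, $S_j(g_m)^{1/p}\le S_j((g_m-\eta)_+)^{1/p}+c\eta$, with $c$ independent of $\eta$. Insert these estimates in \eqref{split} and let $\eta\to0$.
\end{proof}

\begin{proposition}\label{ub}
If $\psi$ satisfies (Hp 5), then for every $u\in\WU$
\[
\Gls\FF_j(u)\le e(u,U)+\frac12\sup_m\limsup_jS_j(g_m).
\]
\end{proposition}

\begin{proof}
\emph{Step 1: reduction to a function in $\BB$.}
Let $f_0:=(f-u)_+$. For $L\ge1$, let $\varphi_L$ be a cut-off function between the balls of $\R^N$ of radii $L$ and $2L$ about the origin, with $|\nabla\varphi_L|\le2/L$. Put
\[
b:=\varphi_L(f_0\wedge L),\qquad h:=f_0-b\ge0,\qquad g:=(\psi-u)_+\wedge b\ \text{ on }\Sigma,
\]
and extend $g$ by zero. Then $g\in\BB$, $g\le L$, and $h\to0$ in $\WU$ as $L\to\infty$. Since $(\psi-u)_+\le b+h$, we have
\begin{equation}\label{major}
\psi\le u+h+g\quad\text{q.e. on }\Sigma.
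\end{equation}

Let $K_\sigma:=\{y\in\spt g:\dist(y,\partial\Sigma)\le\sigma\}$. For large $m$ we have $g\le g_m$ outside $K_\sigma$. The cells meeting $K_\sigma$ contribute at most $cL^p|K_\sigma|+o(1)$ to $S_j(g)$. Since $|\partial\Sigma|=0$, letting $\sigma\to0$ gives
\begin{equation}\label{ggm}
\limsup_jS_j(g)\le\sup_m\limsup_jS_j(g_m).
\end{equation}

\emph{Step 2: the recovery sequence.}
For each of the $O(\e_j^{-n})$ cells meeting $\spt g$, choose $v^i\in W$ with
\[
v^i\ge g\ \text{ q.e. on }T_j^i,\qquad e(v^i)\le C(T_j^i,g)+\e_j^{n+1}\le c\,\e_j^n.
\]
Reflecting the half with the smaller energy, we may take $v^i$ even. By \eqref{mean}, $|(v^i)_{P^i}|^p\le c\,\e_j^{n-d}$.

Fix $\eta>0$. For large $j$, Lemma~\ref{cut} provides even functions $w^i$, supported in $P^i$, such that $0\le w^i\le L$ and $w^i\ge g-\eta$ q.e.\ on $T_j^i$. They satisfy $e(w^i)\le(1+o(1))e(v^i)$, uniformly in $i$. Define
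\[
u':=u+h+\eta\varphi_{2L},\qquad u_j:=u'+\sum_iw^i .
\]
By \eqref{major}, $u_j\ge\psi$ q.e.\ on $T_j\cap\Sigma$. The function $\sum_iw^i$ is bounded by $L$, and the $\mu$-measure of its support tends to zero. Thus $u_j\to u'$ in $L^p(U,\mu)$, and the energy of $u'$ on that support tends to zero. By evenness,
\[
\limsup_j\FF_j(u_j)\le e(u',U)+\frac12\limsup_jS_j(g).
\]
Use \eqref{ggm}, and let $\eta\to0$ and then $L\to\infty$. Since $u'\to u$ in $\WU$, the lower semicontinuity of the upper $\Gamma$-limit gives the result.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Combine Propositions~\ref{lb} and \ref{ub} with Theorem~\ref{riemann}. By \eqref{gm} and monotone convergence we obtain \eqref{bounds}. The last assertion follows from Proposition~\ref{envelope}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{generic}]
The displaced sets satisfy \eqref{determ} and (Hp 3), with origin $z+\xi$ in case (i). So the upper bound in \eqref{bounds} holds for every displacement.

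Apply Theorem~\ref{randomsum} to $g_m^u$, for all $m$ and all $u$ in a countable dense subset of $\WU$, using Borel representatives. In case (i), take a diagonal subsequence. Outside one null set of displacements we obtain, for all these $m$ and $u$,
\begin{equation}\label{allu}
S_j(g_m^u)\to\kappa\int_\Sigma\big((\psi^\sharp-u)_+\wedge\zeta_m\big)^p\,dy .
\end{equation}
We have $|g_m^u-g_m^{u'}|\le|u-u'|\one_{\spt\zeta_m}$ q.e. After reflection and multiplication by a cut-off function, Theorem~\ref{riemann} gives
\[
\big|S_j(g_m^u)^{1/p}-S_j(g_m^{u'})^{1/p}\big|\le c_m\|u-u'\|_{\WU}.
\]
The right-hand side of \eqref{allu} is also continuous in $u$. Hence \eqref{allu} holds for all $u\in\WU$, and Proposition~\ref{lb} gives the lower bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{criterion}]
Sufficiency in (i) follows from Theorem~\ref{main}, since $\FF^\psi(f)<+\infty$.

\emph{Step 1: necessity in (i) and (iii).}
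Suppose that $\psi$ satisfies (Hp 5) but is not finely continuous a.e. By Proposition~\ref{envelope}, there are real numbers $t<t'$ such that $B:=\{\psi^\flat<t\}\cap\{\psi^\sharp>t'\}$ has positive measure. The theorems of Lebesgue and Egorov give a compact set $A\subset\Sigma$, with $|A|>0$, such that $|B\cap Q_r(y)|\ge r^n/2$ for all $y\in A$ and all $r$ below some $r_0$. Decreasing $r_0$ and applying \eqref{density} to $\pm\psi$, we find $\kappa>0$ with
\begin{equation}\label{both}
\cp(\{\psi>t'\}\cap Q_r(y))\ge\kappa r^d,\qquad\cp(\{\psi<t\}\cap Q_r(y))\ge\kappa r^d
\end{equation}
for all $y\in A$ and $r<r_0$.

We claim that there are $z$, $M$, $\sigma>0$ and $\e_j\to0$ such that the sets
\[
J_j:=\{i:\dist(y_j^i,A)\le M\lambda_j\}
\]
satisfy $\e_j^n\#J_j\ge\sigma$. If $p\le2+a$, this holds for any prescribed $z$ by Lemma~\ref{lattice}(i). In general, the functions $z\mapsto k^{-n}\#\{i:z+i/k\in A\}$, $k=1,2,\dots$, are uniformly bounded and have integral $|A|$ over $Q_1$. By Fatou's lemma their upper limit is positive at some $z$. This proves the claim.

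We now define two test families with origin $z$ and constant $\kappa$. For $i\in J_j$, pick $y\in A$ within distance $M\lambda_j$ of $y_j^i$. By \eqref{both} and Lemma~\ref{subset}, there are sets
\[
\hat T_j^i\subseteq\{\psi>t'\}\cap Q_{\lambda_j}(y),\qquad\check T_j^i\subseteq\{\psi<t\}\cap Q_{\lambda_j}(y)
\]
of capacity exactly $\kappa\e_j^n$. For $i\notin J_j$, let both sets be the cube of that capacity centred at $y_j^i$. We mark the corresponding sums and functionals with the same accents.

Let $u:=\varphi t+(1-\varphi)f$, where $\varphi\in C_c^\infty(\Sigma\times\R)$ equals $1$ near $A$. Since $\psi^\sharp\le f$ a.e., we have $\FF^{\psi^\sharp}(u)<+\infty$. For large $m$ and $j$ and all $i\in J_j$, the function $g_m$ vanishes on $\check T_j^i$ and is at least $t'-t$ on $\hat T_j^i$. Therefore
\[
\hat S_j(g_m)\ge\check S_j(g_m)+\kappa\sigma(t'-t)^p .
\]
Pass to a subsequence along which $\check S_j(g_m)$ converges for every $m$. Propositions~\ref{lb} and \ref{ub} give
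\[
\Gli\hat\FF_j(u)\ge\Gls\check\FF_j(u)+\tfrac12\kappa\sigma(t'-t)^p .
\]
The right-hand side is finite by Theorem~\ref{main}. Thus $\psi$ is not homogenizable at $z$.

\emph{Step 2: proof of (ii).}
For $z\in\overline\Sigma$, use the test family $T_j^i=Q_{\lambda_j}(z+\e_ji)$. Its $\Gamma$-limit is finite somewhere, hence so is some $\FF_j$. This gives $f_z\in\WU$ with $f_z\ge\psi$ q.e.\ on $\Sigma\cap Q_{\lambda_j}(z)$. Finitely many such cubes cover $\overline\Sigma$, and the maximum of the corresponding $f_z$ satisfies (Hp 5).

\emph{Step 3: proof of (iv).}
Now $d<n-1$. A closed $(n-1)$-dimensional cube $H\subset\{y_1=0\}$ then has positive capacity. Indeed, for $v\in C_c^\infty(\R^N)$, \eqref{TP} and Fubini's theorem give
\[
\int_H|v_{P_r(y)}-v_{P_{r/2}(y)}|^p\,d\mathcal H^{n-1}(y)\le c\,r^{n-1-d}e(v).
\]
Summing the $p$-th roots over dyadic $r\le1$ and using \eqref{mean}, we get $\int_H|v|^p\,d\mathcal H^{n-1}\le c\,e(v)$. By scaling, the null set $E_0:=\{y:y_1\text{ is rational}\}$ has $\Theta(E_0,y)>0$ at every point.

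Let $A\subset\Sigma$ be the compact set of Lemma~\ref{lattice}(ii). By Lemma~\ref{translate}(i), there is $\xi$ such that $E:=A\cap(E_0-\xi)$ satisfies $\Theta(E,y)>0$ for a.e.\ $y\in A$. Take $\psi:=\one_E$, which satisfies (Hp 5). Then $\psi=0$ a.e., while $\psi^\sharp=1$ a.e.\ on $A$. So $\psi$ is not finely continuous a.e.

On the other hand, every test family with origin $z$ has $T_j\cap A=\emptyset$ for large $j$. Hence $\FF_j$ is the functional associated with the obstacle function $0$, and it $\Gamma$-converges to $\FF^0=\FF^\psi$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{sharp}]
(i) Here $\kappa=\cp(S)$. Choose $v\in W$ with $v\ge1$ a.e.\ on $S$, and $t\in(0,1)$ with $t^{-p}e(v)<\kappa$. Choose an open set $O$, off which $v$ is continuous, with $\cp(O)<\kappa-t^{-p}e(v)$. Then $Z:=\{y\in S\setminus O:v(y)\le t\}$ is compact, $|Z|=0$, and $\cp(S\setminus Z)<\kappa$.

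Given $\sigma>0$, choose reciprocals of integers $h_k\downarrow0$ so rapidly that, with $r_k:=h_k^\beta$,
\[
\sum_k(r_k/h_k)^n\le\sigma,\qquad|Z+Q_{r_{k+1}/r_k}|\le2^{-k}.
\]
Let $G_k:=h_k\Z^n+Q_{r_k}$, $G:=\bigcup_kG_k$ and $\psi:=\one_G$. The set $G$ is open and $|G\cap Q_1|\le\sigma$. For every $y$ we have $\cp(G\cap Q_{3h_k}(y))\ge c_0h_k^n$. Thus $\psi^\sharp=1$ a.e.\ by Proposition~\ref{envelope}(ii), and $\FF^{\psi^\sharp}(0)=\kappa|\Sigma|/2$.

The function $Y_j(y):=\e_j^{-n}\cp(G\cap(y+\lambda_jZ))$ is lower semicontinuous, $\Z^n$-periodic and bounded by $\kappa$. We estimate its mean. If $r_k>\lambda_j$, the set $y+\lambda_jZ$ meets $G_k$ only for a fraction at most $c(r_k/h_k)^n$ of the points $y$. If $r_k\le\lambda_j$, we use that it meets on average $h_k^{-n}|\lambda_jZ+Q_{r_k}|$ cubes of $G_k$, each of capacity $c_0h_k^n$. Hence
\[
\int_{Q_1}Y_j\,dy\le c\sigma+c_0(\lambda_j/\e_j)^n\sum_{r_k\le\lambda_j}|Z+Q_{r_k/\lambda_j}|=c\sigma+o(1).
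\]
The last sum is bounded because $r_k/\lambda_j\le r_k/r_{k-1}$ in all its terms except the first.

Take $u=0$. For every $m$ and large $j$, the sum $S_j(g_m)$ for the translated sets is at most
\[
R_j(\xi):=\e_j^n\sum_{y_j^i+\xi\in\Sigma}\big(\cp(S\setminus Z)+Y_j(y_j^i+\xi)\big).
\]
Moreover $\limsup_j\int_{Q_1}R_j\,d\xi\le|\Sigma|\cp(S\setminus Z)+c\sigma$, which is less than $\kappa|\Sigma|$ for small $\sigma$. By Fatou's lemma, along any subsequence $\liminf_jR_j(\xi)<\kappa|\Sigma|$ on a set of positive measure. For such $\xi$, Proposition~\ref{ub}, applied along a further subsequence, gives $\Gli\FF_j(0)<\FF^{\psi^\sharp}(0)$.

(ii) For $K=2^l$, choose $K$ distinct primes larger than $50$, and let $R$ be their product. For $k\in\Z$, consider those of the primes modulo which $k$ has an odd remainder. Let $X(k)$ be their number and $b(k)$ their product.

By the Chinese remainder theorem, the remainders are independent and uniform as $k$ runs over a period. Each is odd with probability between $0.49$ and $0.5$. By Chebyshev's inequality, the $R$-periodic set $\{X\notin[0.4K,0.6K]\}$ has density $O(1/K)$.

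Suppose that $X(k)\ge0.4K$. Along the progression $k+b(k)\Z$, the odd remainders of $k$ stay fixed, and the others are again independent and uniform. So $X$ has mean at least $0.69K$ there. It follows that $X>0.6K$ on all but a fraction $O(1/K)$ of the progression.

Choose $h>0$ so small that $Rh\le1/K$ and $(Rh)^\beta<h/K$. Put
\[
G_l:=\bigcup_{X(k)>0.6K}(kh,(k+1)h),\qquad D:=\Big\{y\in\R^n:y_1\notin\bigcup_{l\ge l_0}G_l\Big\},\qquad\psi:=\one_D .
\]
The set $D$ is closed, and $|D\cap\Sigma|>0$ if $l_0$ is large. Let $(\e_j)$ list, for $l=l_0,l_0+1,\dots$, all the numbers $bh$ with $b$ dividing $R$.

By the Borel--Cantelli lemma, for a.e.\ $\xi$ and all large $l$ the number $\xi_1/h$ is at distance at least $1/K$ from $\Z$, and its integer part $k$ satisfies $X(k)\ge0.4K$. Take $\e_j=b(k)h$. The cube $T_j^i+\xi$ misses $D$ whenever $X(k+b(k)i_1)>0.6K$. So at most $c\,\e_j^{-n}/K$ of these cubes meet $D\cap\Sigma$.

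By Proposition~\ref{ub}, the $\Gamma$-limit at $u=0$ along this subsequence is zero. By Theorem~\ref{generic}(i), along another subsequence it equals $\FF^{\psi^\sharp}(0)\ge c_0|D\cap\Sigma|/2>0$.
\end{proof}

\section{Generalizations}\label{general}

The lattice is not essential for the positive results. We consider the clustering geometry of \cite{GHV}, \cite{SZZ}, \cite{DFZ}, and use the idea of those papers of discarding obstacles of small total capacity.

Let $D_r(y)$ be the open Euclidean ball of $\R^n$. Let $\Phi$ be a stationary ergodic marked point process with points $(x,\rho)\in\R^n\times(0,+\infty)$. Assume that its centres $x$ are distinct and have finite intensity, and that
\[
\kappa:=\cp(D_1(0))\,\EE\sum_{(x,\rho)\in\Phi,\ x\in Q_1}\rho^d<+\infty .
\]
Define $\FF_j$ by means of $T_j:=\bigcup\{D_{\lambda_j\rho}(\e_jx):(x,\rho)\in\Phi,\ \e_jx\in\Sigma\}$.

\begin{theorem}\label{process}
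Let $U$ be bounded. Almost surely, \eqref{bounds} holds for all $\psi$ satisfying (Hp 5). For each such $\psi$, measurable or not, every subsequence has a further subsequence along which $(\FF_j)$ $\Gamma$-converges almost surely to $\FF^{\psi^\sharp}$.
\end{theorem}

\begin{proof}
For $k\ge3$, consider the grid of cubes of side $2^{-k}$ centred on $2^{-k}\Z^n$. Call $(x,\rho)$ \emph{$k$-good} if $x$ is the only centre in its cube, $x$ lies in the concentric cube of side $(1-2/k)2^{-k}$, and $\rho\le k$.

For large $j$, the balls of the $k$-good points satisfy (Hp 3) with mesh $2^{-k}\e_j$. By the ergodic theorem for the translations in $2^{-k}\Z^n$, they almost surely satisfy \eqref{determ} with a possibly random constant $\kappa_k\le\kappa$. By stationarity, the centres near the faces of the grid account for a fraction $O(1/k)$ of $\kappa$. The other two conditions hold for each point once $k$ is large. So dominated convergence gives $\EE\kappa_k\to\kappa$, and $\kappa_k\to\kappa$ almost surely along a subsequence. The capacities of the remaining balls of $T_j$ have sum $(\kappa-\kappa_k)|\Sigma|+o(1)$.

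The proof of Proposition~\ref{lb} uses the constraint only in cells meeting a compact subset of $\Sigma$, so it applies to the $k$-good balls. With Theorem~\ref{riemann} and $k\to\infty$, it gives the lower bound in \eqref{bounds}.

For the upper bound, choose $w_j\in W$ with $w_j\ge0$, $w_j\ge1$ q.e.\ on the remaining balls, and $e(w_j)\le(\kappa-\kappa_k)|\Sigma|+o(1)$. By \eqref{hardy}, $\|w_j\|_{\WU}^p\le c\,e(w_j)$. Let $u_j$ be the sequence of Proposition~\ref{ub} for the $k$-good balls. By \eqref{major}, $u_j+Lw_j$ satisfies the constraint on all of $T_j\cap\Sigma$. For fixed $L$ and $\eta$, a diagonal argument in $k$ gives
\[
\Gls\FF_j(u')\le e(u',U)+\frac\kappa2\int_\Sigma(\psi^\sharp-u)_+^p\,dy .
\]
Let $\eta\to0$ and $L\to\infty$ as before.

It remains to repeat the proof of Theorem~\ref{randomsum} for the $k$-good balls. If $g\in\BB$ and $v\ge g$ q.e.\ on an open ball, then $v=v^\sharp\ge g^\sharp$ a.e.\ on it. Hence \eqref{SX} holds without any measurability of $g$, with rescaled copies of the measure $\nu_j$ chosen for the unit ball. The intensity measure of $\Phi$ is translation invariant in $x$, so for Borel $h\ge0$
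\[
\EE\sum_{(x,\rho)\in\Phi}\e_j^n\int h(\e_jx+\lambda_j\rho y)\,d\nu_j(y)=c\int h\,dy .
\]
This identity replaces \eqref{L1}. It shows that $X_j(g^\sharp)\to\kappa_k\int(g^\sharp)^p\,dy$ in probability. We conclude as in the proof of Theorem~\ref{generic}, including $k$ in the diagonal argument and finally letting $k\to\infty$.
\end{proof}

\appendix
\section{Lattices with a Fixed Origin}

As $\e$ varies, the points $z+\e i$ move along rays from $z$. The threshold $p=2+a$ decides whether the tubes of width $\e^\beta$ around them can avoid a set of positive measure. Note that $p\le2+a$ is equivalent to $(n-1)(\beta-1)\le1$.

\begin{lemma}\label{lattice}
Let $z\in\R^n$.
\begin{itemize}
\item[(i)] If $p\le2+a$ and $A\subset\R^n$ is compact with $|A|>0$, then for some $M$
\[
\limsup_{\e\to0}\e^n\#\{i\in\Z^n:\dist(z+\e i,A)\le M\e^\beta\}>0 .
\]
\item[(ii)] If $p>2+a$, every closed cube contains a compact set $A$ with $|A|>0$ such that $\e^{-\beta}\dist(z+\e\Z^n,A)\to+\infty$ as $\e\to0$.
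\end{itemize}
\end{lemma}

\begin{proof}
We may assume $z=0$.

(i) Shrinking $A$, we may assume $0\notin A$. Write $\|y\|:=\dist(y,\Z^n)$. For large $R$ put $\eta:=MR^{1-\beta}<1$. Following Dirichlet, split the torus $\R^n/\Z^n$ into at most $(2/\eta)^n$ cubes of side at most $\eta$. Given $y\in A$, one of these cubes contains $\tau y$ for a set of $\tau\in[0,R]$ of measure at least $R(\eta/2)^n$. Subtracting one element of this set and using the symmetry $\tau\mapsto-\tau$, we get
\[
\mathcal L^1\{\tau\in[0,R]:\|\tau y\|\le\eta\}\ge2^{-n-1}R\eta^n .
\]
The values $\tau\le1$ contribute at most $c_A\eta$, as one sees from the largest coordinate of $y$. We have $R\eta^{n-1}\ge M^{n-1}$ if $n\ge2$, and $R\eta^{n-1}=R$ if $n=1$. So, for a suitable $M$ and all large $R$, the values $\tau\in[1,R]$ contribute at least $2^{-n-2}R\eta^n$.

Let $\mathcal N(\tau):=\#\{i:\dist(i/\tau,A)\le M\tau^{-\beta}\}$. For $\tau\le R$ we have $\eta/\tau\le M\tau^{-\beta}$, and therefore
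\[
|\{y\in A:\|\tau y\|\le\eta\}|\le\mathcal N(\tau)(2\eta/\tau)^n.
\]
Fubini's theorem now gives
\[
\frac1R\int_1^R\tau^{-n}\mathcal N(\tau)\,d\tau\ge2^{-2n-2}|A|
\]
for all large $R$. Since $\mathcal N$ is locally bounded, (i) follows with $\e=1/\tau$.

(ii) Here $n\ge2$, and we can choose $\beta'$ with $n/(n-1)<\beta'<\beta$. Let $Q$ be the given cube. Let $G_k$ be the set of $y\in Q$ such that $\dist(y,\e\Z^n)<\e^{\beta'}$ for some $\e\in(2^{-k-1},2^{-k}]$. It is relatively open in $Q$. It is covered by $O(2^{kn})$ tubes of bounded length and of width $c2^{-k\beta'}$. Thus $|G_k|\le c2^{k(n-\beta'(n-1))}$, which is summable. For large $k_0$, the set $A:=Q\setminus\bigcup_{k\ge k_0}G_k$ has the required properties.
\end{proof}

\end{document}
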